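\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bO}{\mathbb{O}}
\newcommand{\bk}{\Bbbk}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\rS}{\mathrm{S}}
\newcommand{\si}{{\frac{\infty}{2}}}
\newcommand{\Gaits}{\mathrm{Ga}^\si}
\newcommand{\Dsi}{\overline{\Delta}{}^\si}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\pH}{{}^{\mathrm{p}}\mathcal{H}}
\newcommand{\coH}{\mathsf{H}}
\newcommand{\sJ}{\mathsf{J}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sV}{\mathsf{V}}
\newcommand{\CT}{\mathsf{CT}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\fR}{\mathfrak{R}}
\newcommand{\fg}{\mathfrak{g}^\vee}
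\newcommand{\fb}{\mathfrak{b}^\vee}
\newcommand{\fp}{\mathfrak{p}^\vee}
\newcommand{\ft}{\mathfrak{t}^\vee}
\newcommand{\fu}{\mathfrak{u}^\vee}
\newcommand{\fv}{\mathfrak{v}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\Av}{\mathrm{Av}}
\newcommand{\Loop}{\mathcal{L}}
\newcommand{\Shv}{\mathsf{Shv}}
\newcommand{\Sat}{\mathrm{Sat}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\simto}{\xrightarrow{\sim}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator*{\colim}{colim}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\title{Costalks of Gaitsgory sheaves in arbitrary characteristic}
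\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the costalks of the Gaitsgory sheaf on the affine Grassmannian of a reductive group are given by the $q$-analogue of Kostant's partition function in every characteristic. This was proved by Achar--Dhillon--Riche in good characteristic. For complex groups we identify these costalks canonically, and prove a version for all Levi subgroups and with integer coefficients. As a consequence, the Mirkovi\'c--Vilonen conjecture on torsion holds at all primes in an explicit range. We show that it can fail one step outside this range, arbitrarily far from the walls of the dominant chamber.
\end{abstract}

\maketitle

\section{Introduction}

This paper completes the computation of the costalks of the Gaitsgory sheaf carried out by Achar, Dhillon and Riche in~\cite{adr}, by treating coefficients of bad characteristic. The method applies equally to the parabolic variants of this sheaf.

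\subsection{The Gaitsgory sheaf}
\label{ss:intro-Ga}

Let $G \supset B \supset T$ be a connected reductive group over an algebraically closed field $\F$, a Borel subgroup and a maximal torus. Let $\Gr$ be the affine Grassmannian of $G$, and set $\bY=X_*(T)$. We use either of the two sheaf theories of~\cite{adr}. In the \emph{analytic setting}, $\F=\C$ and the coefficient field $\bk$ is arbitrary. In the \emph{\'etale setting}, $\ell$ is a prime invertible in $\F$, and $\bk$ is finite over $\F_\ell$ or $\Q_\ell$, or is an algebraic closure of one of these fields. We set $\bO=\Z$ in the first case and $\bO=\Z_\ell$ in the second. Let $G^\vee \supset B^\vee \supset T^\vee$ be the dual groups over the coefficients, with Lie algebras $\fg \supset \fb \supset \ft$. The roots of $B^\vee$ are the positive coroots.

The Gaitsgory sheaf $\Gaits$ is a semiinfinite perverse sheaf on $\Gr$, introduced in~\cite{gaitsgory} in characteristic $0$ and in~\cite{adr} in general. For $\nu \in \bY$, let $\bi_\nu : \rS_\nu \to \Gr$ be the embedding of the corresponding semiinfinite orbit. In~\cite[Theorem~8.2]{adr} the stalks $\bi_\nu^* \Gaits$ are computed for all $\bk$, and the costalks $\bi_\nu^! \Gaits$ when $\mathrm{char}(\bk)$ is good for $G$. The case of bad characteristic is recorded as open in~\cite[Remark~1.2]{adr2}.

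Let $\cP(\nu,q)$ be the $q$-analogue of Kostant's partition function, whose coefficient of $q^j$ counts the multisets of $j$ positive coroots with sum $\nu$.

\begin{thm}
\label{thm:main}
Let $\bk$ have arbitrary characteristic, and let $\nu \in \bY$.
\begin{enumerate}
\item
\label{it:main-rank}
We have
\[
\sum_{n \in \Z} \rank \bigl( \pH^n(\bi_\nu^! \Gaits) \bigr) \cdot q^n = \cP(-\nu,q^2).
\]
\item
\label{it:main-can}
In the analytic setting, the vector space corresponding to $\pH^{2j}(\bi_\nu^! \Gaits)$ is canonically isomorphic to the weight space $\Sym^j(\fg/\fb)_\nu$.
\end{enumerate}
\end{thm}

In characteristic $0$, the description in~\eqref{it:main-can} is due to Gaitsgory~\cite[Proposition~2.5.2]{gaitsgory}. It is stated as an expectation, for good characteristic, in~\cite[Remark~8.3]{adr}.

\subsection{Corestriction to Levi subgroups}
\label{ss:intro-Levi}

Let $P \supset B$ be a parabolic subgroup, with Levi factor $M \supset T$, and let $P^\vee \supset M^\vee$ be the corresponding subgroups of $G^\vee$. We write $\fR$ for the root system, $2\rho$ for the sum of the positive roots, $\bY_+$ for the set of dominant coweights and $\preceq$ for the dominance order. A subscript $M$ indicates the analogous object for $M$.

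The connected components of $\Gr_M$ are labelled by the cosets $\theta \in \bY/\Z\fR_M^\vee$. Let $i_\theta : \Gr_M^\theta \to \Gr$ be the embedding of such a component, and set
\[
\sC_\theta = i_\theta^! [\la \theta, 2\rho-2\rho_M \ra].
\]
For $\lambda \in \bY_+$, let $\cI_*(\lambda)$ be the spherical perverse sheaf which corresponds to the dual Weyl module $\sV(\lambda)$ under the Satake equivalence $\Sat$. We call the pair $(\lambda,\theta)$ \emph{stable} if:
\begin{enumerate}
\item[(a)]
$\theta$ contains an element $\lambda - \sum_\alpha n_\alpha \alpha^\vee$, where $\alpha$ runs over the simple roots not in $\fR_M$ and the integers $n_\alpha$ satisfy $0 \leq n_\alpha \leq \la \lambda,\alpha \ra$;
\item[(b)]
every $M$-dominant $\mu \in \theta$ such that $\mu \preceq \lambda$ is dominant.
\end{enumerate}
Condition (b) is automatic if $2n_\alpha \leq \la \lambda,\alpha \ra$ for all $\alpha$ as in (a). For an $M^\vee$-module $E$, we write $E_\theta$ for the sum of the weight spaces $E_\mu$ with $\mu \in \theta$.

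\begin{thm}
\label{thm:Levi}
Consider the analytic setting, with coefficients in $\Z$ or in any field. If $(\lambda,\theta)$ is stable, then $\pH^n(\sC_\theta \cI_*(\lambda))=0$ unless $n \in 2\Z_{\geq 0}$, and there are canonical isomorphisms of $M^\vee$-modules
\[
\Sat_M \bigl( \pH^{2j}(\sC_\theta \cI_*(\lambda)) \bigr) \cong \bigl( \sV_M(\lambda) \otimes \Sym^j(\fg/\fp) \bigr)_\theta .
\]
\end{thm}

The parabolic Gaitsgory sheaves are colimits of translates of the sheaves $\cI_*(\lambda)$, see~\S\ref{ss:Ga}, and Theorem~\ref{thm:Levi} computes the perverse cohomology of their corestrictions to all of $\Gr_M$. They were introduced by Dhillon--Lysenko~\cite{dl} in characteristic $0$, and their modular counterparts are studied by Riche--Situ~\cite[\S 7]{rs}. In characteristic $0$, the corestriction of spherical perverse sheaves to $\Gr_M$ has been described by Ginzburg--Riche~\cite{gr} for $M=T$ and by Macerato~\cite{macerato} in general; see also~\cite{mwy}.

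\subsection{Relation with the Mirkovi\'c--Vilonen conjecture}

Let $\cI_!(\lambda,\bO)$ be the integral intersection cohomology complex of the spherical Schubert variety $\overline{\Gr^\lambda}$. Mirkovi\'c and Vilonen conjectured that its stalks are torsion-free~\cite[Conjecture~13.3]{mv}. There is no torsion at good primes, by work of Achar--Rider~\cite{arider} and Mautner--Riche~\cite{mr}, and the computation of costalks in~\cite{adr} rests on this fact. At bad primes Juteau~\cite{juteau} found counterexamples, so a different argument is needed. Ours also gives information on the conjecture itself.

\begin{thm}
\label{thm:MV}
For $\lambda,\mu \in \bY_+$ with $\mu \preceq \lambda$, write $\lambda-\mu=\sum_\alpha n_\alpha \alpha^\vee$, where $\alpha$ runs over the simple roots.
\begin{enumerate}
\item
\label{it:MV-free}
If $n_\alpha \leq \la \lambda,\alpha \ra$ for all $\alpha$, then the stalks of $\cI_!(\lambda,\bO)$ along $\Gr^\mu$ have torsion-free cohomology.
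\item
\label{it:MV-sharp}
For $G=\mathrm{SO}_5(\C)$ there are pairs $(\lambda,\mu)$ with $n_\alpha \leq \la \lambda,\alpha \ra+1$ for all $\alpha$, and with $\lambda$ and $\mu$ arbitrarily far from the walls, such that the stalks of $\cI_!(\lambda,\Z)$ along $\Gr^\mu$ have $2$-torsion.
\end{enumerate}
\end{thm}

\begin{rmk}
\begin{enumerate}
\item
In~\cite{adr2} the modular intersection cohomology of Drinfeld's compactifications and Zastava schemes is deduced from the costalks of $\Gaits$. According to~\cite[Remark~1.2]{adr2}, this input is the reason for the restriction to good characteristic in that paper. Theorem~\ref{thm:main}\eqref{it:main-rank} supplies it in all characteristics.
\item
The vanishing in odd degrees in Theorem~\ref{thm:Levi} is proved in the \'etale setting too. We establish the canonical isomorphisms only in the analytic setting, because we quote a theorem of~\cite{gr} which is proved there.
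\end{enumerate}
\end{rmk}

\subsection{Strategy}

The main point is a parity statement. A reduced expression of the longest element of the Weyl group gives a chain of subgroups joining the trivial group to the unipotent radical of the opposite Borel subgroup. Cohomology with support in orbits of their loop groups then interpolates between costalks and the weight functors of~\cite{mv}, for which parity is known. We show that parity passes from one member of the chain to the previous one after convolution with $\cI_*(\eta)$, for $\eta$ large. This uses the Mirkovi\'c--Vilonen conjecture only in semisimple rank $1$, where no prime is bad. The convolution is then removed by a weak form of the Hecke property of $\Gaits$ found in~\cite{gaitsgory}. The reduction to rank $1$ is modelled on the Gindikin--Karpelevich factorization of intertwining operators.

\subsection{Contents}

Section~\ref{sec:prelim} fixes notation and recalls the construction of the Gaitsgory sheaves. Section~\ref{sec:parity} proves the parity statement. In Section~\ref{sec:stable} we transfer it to the sheaves $\cI_*(\lambda)$, and deduce the first parts of Theorems~\ref{thm:main} and~\ref{thm:MV}. The canonical isomorphisms are constructed in Section~\ref{sec:dual}, and the examples with torsion in Section~\ref{sec:example}.

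\section{Sheaves on the affine Grassmannian}
\label{sec:prelim}

\subsection{Notation}
\label{ss:notation}

Until~\S\ref{ss:integral} the coefficients are a field $\bk$ as in~\S\ref{ss:intro-Ga}. For an ind-scheme $X$ of ind-finite type, $\Shv(X)$ is the $\infty$-category of ind-constructible sheaves of~\cite[\S\S 2.1--2.2]{adr}. The functors $f^!$ and $f_*$ commute with colimits. They satisfy base change, and the projection formula for the product $\otimes^!$, whose unit is the dualizing complex $\omega_X$. We write $\Gamma(X,-)$ for the $*$-pushforward to a point. \emph{The notation $\cF|_Y$ always means the $!$-pullback to $Y$.}

We have $\Gr=\Loop G/\Loop^+G$, where $\Loop$ and $\Loop^+$ denote loop and arc groups in the variable $z$. For $\mu \in \bY$ we write $z^\mu$ both for the corresponding element of $\Loop T$ and for its image in $\Gr$. For $\cF \in \Shv(\Gr)$ we set
\[
\cF\la \mu \ra = (z^\mu \cdot \cF)[-\la \mu,2\rho \ra].
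\]
Let $U$, $U_M$ and $U_P$ be the unipotent radicals of $B$, $B \cap M$ and $P$, and let $U^-$, $U_M^-$ and $U_P^-$ be their opposites. Thus $\rS_\mu=\Loop U \cdot z^\mu$. For $\gamma \in \fR$ we fix a parametrization $u_\gamma$ of the root subgroup $U_\gamma$.

A subgroup $N \subset G$ will be called \emph{admissible} if it is a product of root subgroups in the unipotent radical of some Borel subgroup containing $T$. Then $\Loop N$ is an increasing union of pro-unipotent group schemes. Hence the $\Loop N$-equivariant complexes form a full subcategory of $\Shv(\Gr)$ which is stable under colimits, cf.~\cite[\S 2.6]{adr}. On a single orbit of $\Loop N$, or of a pro-unipotent group, an equivariant complex is the tensor product of the dualizing complex with its costalk at any point.

\subsection{Even complexes}

For $N$ admissible and $\mu \in \bY$, we set
\[
\Phi^N_\mu(\cF) = \Gamma \bigl( \Loop N \cdot z^\mu, \cF|_{\Loop N \cdot z^\mu} \bigr) [\la \mu,2\rho \ra].
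\]
This functor commutes with colimits, and $\Phi^N_\mu(\cF\la \xi \ra) \cong \Phi^N_{\mu-\xi}(\cF)$. The orbit $\Loop N \cdot z^\mu$ is contracted to $z^\mu$ by a cocharacter of $T$. It therefore meets a closed $T$-stable subvariety only if that subvariety contains $z^\mu$.

When $N$ is trivial we write $\Phi_\mu$; this is a shifted costalk. With the conventions of~\cite[\S 3.4]{adr}, if $\cF$ is a semiinfinite sheaf then the vector space corresponding to $\pH^n(\bi_\mu^! \cF)$ is $\coH^n \Phi_\mu(\cF)$.

We say that $\cF$ is \emph{$N$-even} if $\coH^n \Phi^N_\mu(\cF)=0$ for all $\mu \in \bY$ and all odd $n$.

\subsection{Spherical complexes}
\label{ss:spherical}

We will use the following facts, in which $\cS$ is an $\Loop^+G$-equivariant perverse sheaf on $\Gr$. The first one also holds over $\bO$.
\begin{enumerate}
\item[(S1)]
The complex $\Phi^{U^-}_\mu(\cS)$ is concentrated in degree $0$, where it equals $\Sat(\cS)_\mu$; see~\cite[Theorem~3.5]{mv}.
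\item[(S2)]
Consider the maps $\Gr_M^\theta \xleftarrow{\pi} \Loop U_P^- \cdot \Gr_M^\theta \xrightarrow{\iota} \Gr$. The complex
\[
\CT_\theta(\cS)=\pi_* \iota^! \cS[\la \theta,2\rho-2\rho_M \ra]
\]
is perverse, and $\Sat_M(\CT_\theta(\cS))=\Sat(\cS)_\theta$ as $M^\vee$-modules; see~\cite[\S 15]{br}.
\item[(S3)]
The restriction of $\sV(\lambda)$ to $M^\vee$ has a filtration by dual Weyl modules; see~\cite{mathieu}.
\end{enumerate}
Applying (S1) to the group $M$, we find that for $\mu \in \theta$ and $n \in \Z$ we have
\begin{equation}
\label{eqn:weight-M}
\coH^n \Phi^{U_M^-}_\mu(\cS) \cong \Sat_M \bigl( \pH^n(\sC_\theta \cS) \bigr)_\mu .
\end{equation}

\begin{lem}
\label{lem:rank-one}
Let $N$ be the unipotent radical of a parabolic subgroup containing $T$ whose Levi factor has semisimple rank $1$. Then $\cI_*(\lambda)$ is $N$-even for all $\lambda \in \bY_+$.
\end{lem}

\begin{proof}
The sheaf $\cI_*(\lambda)$ is $G$-equivariant, and the parity of $\la \mu,2\rho \ra$ is constant on Weyl group orbits. So we may assume that $N=U_P^-$, with $M$ of semisimple rank $1$. For $\mu \in \theta$, base change identifies $\Phi^N_\mu(\cI_*(\lambda))$ with the costalk of $\CT_\theta(\cI_*(\lambda))$ at $z^\mu$, shifted by $\la \mu,2\rho_M \ra$. By (S2) and (S3), $\CT_\theta(\cI_*(\lambda))$ is an iterated extension of sheaves $\cI_*^M(\xi)$ with $\xi \in \theta$. All primes are good for $M$, so by~\cite{arider,mr} the costalks of $\cI_*^M(\xi)$ lie in degrees congruent to $\la \xi,2\rho_M \ra \equiv \la \mu,2\rho_M \ra$ modulo $2$. (In fact $\cI_*^M(\xi)$ is a shift of the dualizing complex of its support.)
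\end{proof}

Let $\widetilde{\cS}$ be the $!$-pullback of $\cS$ along the relative position map $\Gr \times \Gr \to \Loop^+G \backslash \Gr$. It is equivariant for the diagonal action of $\Loop G$. The convolution of $\cF \in \Shv(\Gr)$ with $\cS$ is
\begin{equation}
\label{eqn:convolution}
\cF \star \cS = (p_2)_* (p_1^! \cF \otimes^! \widetilde{\cS}).
\end{equation}
Inversion on $\Loop G$ exchanges $\cI_*(\eta)$ and $\cI_*(\eta^*)$, where $\eta^*=-w_\circ(\eta)$ and $w_\circ$ is the longest element of the Weyl group. Hence, by base change,
\begin{equation}
\label{eqn:costalk-conv}
\Phi_\xi(\cF \star \cI_*(\eta)) \cong \Gamma \bigl( \Gr, \cF \otimes^! (z^\xi \cdot \cI_*(\eta^*)) \bigr) [\la \xi,2\rho \ra].
\end{equation}

\subsection{Gaitsgory sheaves}
\label{ss:Ga}

We recall some morphisms from~\cite[\S\S 8.1 and~8.3]{adr}. Let $\xi,\eta \in \bY_+$. The perverse sheaf $\cI_*(\xi) \star \cI_*(\eta)$ is supported on $\overline{\Gr^{\xi+\eta}}$, and is canonically constant of rank $1$ on the open orbit. By adjunction we obtain a morphism
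\[
c_{\xi,\eta} : \cI_*(\xi) \star \cI_*(\eta) \to \cI_*(\xi+\eta),
\]
which spans the space of all morphisms between these objects. These morphisms are associative, as one checks on the open orbit.

The costalk of $\cI_*(\eta)$ at the smooth point $z^\eta$ provides a morphism $e_\eta : \delta_{\Gr} \to \cI_*(\eta)\la -\eta \ra$ such that $\Phi_0(e_\eta)$ is an isomorphism. Here $\delta_\Gr$ is the skyscraper sheaf at the base point. Composing $e_\eta \star \id$ with $c_{\eta,\xi}\la -\eta \ra$ gives
\[
t_{\xi,\eta} : \cI_*(\xi) \to \cI_*(\xi+\eta)\la -\eta \ra .
\]
Omitting twists, we have $t_{0,\eta}=e_\eta$ and $t_{\xi+\eta,\eta'} \circ t_{\xi,\eta}=t_{\xi,\eta+\eta'}$.

Now fix $\eta_M \in \bY_+$ such that the roots orthogonal to $\eta_M$ are exactly those of $M$. For $\lambda \in \bY_+$ we set
\[
\cG_{M,\lambda} = \colim_{n \geq 0} \, \cI_*(\lambda+n\eta_M)\la -n\eta_M \ra \quad \in \Shv(\Gr),
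\]
with transition maps as above. This is the construction of~\cite{gaitsgory,dl,rs}. By~\cite[Proposition~8.6]{adr} and cofinality we have
\begin{equation}
\label{eqn:G-Ga}
\cG_{T,\lambda} \cong \Gaits\la \lambda \ra .
\end{equation}

\begin{lem}
\label{lem:G}
Set $\cG=\cG_{M,\lambda}$. Let $N$ be admissible, and let $\nu \in \bY$.
\begin{enumerate}
\item
\label{it:G-equiv}
The complex $\cG$ is $\Loop U_P$-equivariant and $U^-$-even.
\item
\label{it:G-supp}
We have $\Phi^N_\nu(\cG)=0$ unless $\nu \preceq \lambda$.
\item
\label{it:G-Hecke}
If $\eta$ is a positive multiple of $\eta_M$, the graded vector space $\coH^\bullet \Phi^N_\nu(\cG)$ is a quotient of $\coH^\bullet \Phi^N_{\nu+\eta}(\cG \star \cI_*(\eta))$.
\end{enumerate}
\end{lem}

\begin{proof}
\eqref{it:G-equiv}
The $n$-th term of the colimit is equivariant for $z^{-n\eta_M} \Loop^+U_P z^{n\eta_M}$, and these groups increase to $\Loop U_P$. Each term is $U^-$-even by (S1).

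\eqref{it:G-supp}
The support of each term is closed and $T$-stable, and contains $z^\nu$ only if $\nu \preceq \lambda$.

\eqref{it:G-Hecke}
Set $\lambda_n=\lambda+n\eta_M$ and $\nu_n=\nu+n\eta_M$. The morphisms $c_{\lambda_n,\eta}$ induce maps
\[
m_n : \coH^\bullet \Phi^N_{\nu_n+\eta}(\cI_*(\lambda_n) \star \cI_*(\eta)) \to \coH^\bullet \Phi^N_{\nu_n+\eta}(\cI_*(\lambda_n+\eta)).
\]
The transition maps are given by multiplication on the left, so by associativity they commute with the $m_n$. In the colimit we obtain a map
\[
\coH^\bullet \Phi^N_{\nu+\eta}(\cG \star \cI_*(\eta)) \to \coH^\bullet \Phi^N_\nu(\cG).
\]
Any class in the target comes from $\coH^\bullet \Phi^N_{\nu_n}(\cI_*(\lambda_n))$ for some $n$. Its image under $t_{\lambda_n,\eta}$ lies in the image of the map induced by $c_{\eta,\lambda_n}$. The commutativity constraint identifies $c_{\eta,\lambda_n}$ with a multiple of $c_{\lambda_n,\eta}$, so this class lies in the image of $m_n$. This proves surjectivity.
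\end{proof}

\section{Parity vanishing}
\label{sec:parity}

\subsection{Statement}

This section is devoted to the following result, which holds in both settings and in every characteristic.

\begin{thm}
\label{thm:parity}
For any $M$ and any $\lambda \in \bY_+$, the complex $\cG_{M,\lambda}$ is $U_M^-$-even.
\end{thm}

\subsection{Intertwining functors}
\label{ss:intertwining}

Let $\gamma \in \fR$. For $n \in \Z$ set $K_n=u_\gamma(z^{-n}\F[[z]])$, and let $H=u_\gamma(z^{-1}\F[z^{-1}])$. Then $H$ is an increasing union of vector groups, and $\Loop U_\gamma=H \times K_0$.

Let $X$ be a locally closed $\Loop U_\gamma$-stable sub-ind-scheme of $\Gr$ or $\Gr \times \Gr$. We write $a$ for all action maps. Let $\Av_*^{K_n}$ be the $*$-averaging endofunctor of $\Shv(X)$. On a closed subscheme of finite type on which $K_n$ acts through a vector group $Q$, it is given by $a_*(\omega_Q \boxtimes -)[-2\dim Q]$. We set
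\[
\sJ_\gamma(\cF) = a_* \bigl( \omega_H \boxtimes \Av_*^{K_0}(\cF) \bigr) \cong \colim_{n \geq 0} \Av_*^{K_n}(\cF)[2n].
\]
By base change and the projection formula, $\sJ_\gamma$ commutes with $f^!$ and $f_*$ for equivariant maps $f$, and with the $!$-tensor product by an equivariant complex. In particular, \eqref{eqn:convolution} gives
\begin{equation}
\label{eqn:J-conv}
\sJ_\gamma(\cF \star \cS) \cong \sJ_\gamma(\cF) \star \cS .
\end{equation}

Suppose that $N$ and $N'=N \rtimes U_\gamma$ are admissible. For $\mu \in \bY$, the quotient map $N' \to U_\gamma$ induces an $\Loop U_\gamma$-equivariant retraction
\begin{equation}
\label{eqn:retraction}
\pi : \Loop N' \cdot z^\mu \to \Loop U_\gamma \cdot z^\mu,
\end{equation}
whose fibers are the $\Loop N$-orbits.

\begin{lem}
\label{lem:J}
Let $N$ and $N'$ be as above, and let $\cF \in \Shv(\Gr)$.
\begin{enumerate}
\item
\label{it:J-equiv}
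If $\cF$ is $\Loop N$-equivariant, then $\sJ_\gamma(\cF)$ is $\Loop N'$-equivariant.
\item
\label{it:J-Phi}
For any $\mu \in \bY$ we have $\Phi^N_\mu(\sJ_\gamma \cF) \cong \Phi^{N'}_\mu(\cF)[-2\la \mu,\gamma \ra]$.
\end{enumerate}
\end{lem}

\begin{proof}
\eqref{it:J-equiv}
Choose $\xi \in \bY$ which is positive on the roots of $N'$. The groups $Q_r=z^{-r\xi} \Loop^+N' z^{r\xi}$ increase to $\Loop N'$, and $Q_r=(Q_r \cap \Loop N) \rtimes K_n$ for $n=r\la \xi,\gamma \ra$. For this $n$, the complex $\Av_*^{K_n}(\cF)$ is $Q_r$-equivariant. The colimit is therefore equivariant for every $Q_r$.

\eqref{it:J-Phi}
Set $Y=\Loop U_\gamma \cdot z^\mu$ and $\cK=\pi_*(\cF|_{\Loop N' \cdot z^\mu})$. We have $Y \cong \Loop U_\gamma/K_m$, where $m=-\la \mu,\gamma \ra$. Since $\pi^{-1}(z^\mu)=\Loop N \cdot z^\mu$ and $\sJ_\gamma$ commutes with corestriction and with $\pi_*$, it suffices to show that the costalk of $\sJ_\gamma(\cK)$ at $z^\mu$ is $\Gamma(Y,\cK)[2m]$.

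If $m \geq 0$, then $K_0$ acts trivially on $Y$. By base change the costalk is $\Gamma(H,o^!\cK)$, where $o(h)=h^{-1}z^\mu$. The claim follows because $o : H \to Y$ is a trivial $\mathbb{A}^m$-bundle. If $m<0$, then $\sJ_\gamma(\cK)=a_*(\omega_{H \times K_0/K_m} \boxtimes \cK)[2m]$, and the claim follows because $H \times K_0/K_m$ acts simply transitively on $Y$.
\end{proof}

\subsection{The inductive step}

\begin{prop}
\label{prop:step}
Let $B' \supset T$ be a Borel subgroup with unipotent radical $U'$. Let $\beta$ be a root which is simple for $B'$ and positive for $B$, and let $\lambda,\nu \in \bY$. Assume that $\cF \in \Shv(\Gr)$ is $\Loop U'$-equivariant and $U_{-\beta}$-even, and that $\Phi_\mu(\cF)=0$ unless $\mu \preceq \lambda$. Then for any $\eta \in \bY_+$ with $\la \eta,\beta \ra$ sufficiently large, the complex
\[
\Phi_{\nu+\eta}(\cF \star \cI_*(\eta))
\]
has no cohomology in odd degrees.
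\end{prop}

\begin{proof}
Write $U'=N \rtimes U_\beta$. Then $N$ is as in Lemma~\ref{lem:rank-one}, and $N \rtimes U_{-\beta}$ is the unipotent radical of a Borel subgroup. For $\mu \in \bY$ set
\[
X_\mu=\Loop(N \rtimes U_{-\beta}) \cdot z^\mu, \qquad Y_\mu=\Loop U_{-\beta} \cdot z^\mu,
\]
and let $\pi : X_\mu \to Y_\mu$ be the retraction~\eqref{eqn:retraction}. Set $\xi=\nu+\eta$ and $\cK=z^\xi \cdot \cI_*(\eta^*)$.

The orbits $X_\mu$ partition $\Gr$, and finitely many of them meet the support of $\cK$. By~\eqref{eqn:costalk-conv}, our complex is an iterated extension of the complexes
\[
C_\mu=\Gamma \bigl( X_\mu, \cF|_{X_\mu} \otimes^! \cK|_{X_\mu} \bigr)[\la \xi,2\rho \ra].
\]
Since $\cF$ is $\Loop N$-equivariant we have $\cF|_{X_\mu} \cong \pi^!(\cF|_{Y_\mu})$. The projection formula then gives
\begin{equation}
\label{eqn:Cmu}
C_\mu \cong \Gamma \bigl( Y_\mu, \cF|_{Y_\mu} \otimes^! \pi_*(\cK|_{X_\mu}) \bigr)[\la \xi,2\rho \ra].
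\end{equation}

We first bound the set of $\mu$ that contribute, and the support of $\cF|_{Y_\mu}$, independently of $\eta$. If $X_\mu$ meets the support of $\cK$, then $z^{\mu-\xi} \in \overline{\Gr^{\eta^*}}$. Hence $\mu-\xi \succeq -\eta$, that is, $\mu \succeq \nu$.

The points of $Y_\mu$ are the cosets of the elements $z^\mu u_{-\beta}(f)$ with $f \in z^{-1}\F[z^{-1}]$. Let $Y_\mu^{\leq m} \cong \mathbb{A}^m$ be the locus where $f$ has a pole of order at most $m$. The identity
\[
\begin{pmatrix} 1 & 0 \\ f & 1 \end{pmatrix} =
\begin{pmatrix} f^{-1} & 1 \\ 0 & f \end{pmatrix}
\begin{pmatrix} 0 & -1 \\ 1 & f^{-1} \end{pmatrix}
\]
shows that the locus where the order is exactly $m$ lies in $\Loop U' \cdot z^{\mu+m\beta^\vee}$. By equivariance, the corestriction of $\cF$ to this locus vanishes unless $\mu+m\beta^\vee \preceq \lambda$. Since $\beta^\vee \succ 0$, we conclude that $C_\mu=0$ unless
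\begin{equation}
\label{eqn:interval}
\nu \preceq \mu \preceq \lambda,
\end{equation}
and that for such $\mu$ the complex $\cF|_{Y_\mu}$ is supported on $Y_\mu^{\leq h}$, where $h=\la \lambda-\nu,\rho \ra$.

Now assume that $\la \eta,\beta \ra$ is so large that $\la \xi-\mu,\beta \ra \geq h$ for each of the finitely many $\mu$ satisfying~\eqref{eqn:interval}. The complex $\cK$ is equivariant for the group $z^\xi \Loop^+U_{-\beta} z^{-\xi}$, and hence so is $\pi_*(\cK|_{X_\mu})$. The orbit of $z^\mu$ under this group is $Y_\mu^{\leq \la \xi-\mu,\beta \ra}$, which contains $Y_\mu^{\leq h}$. So the corestriction of $\pi_*(\cK|_{X_\mu})$ to $Y_\mu^{\leq h}$ is the tensor product of the dualizing complex with the costalk at $z^\mu$. By base change this costalk is $\Gamma(\Loop N \cdot z^\mu, \cK|_{\Loop N \cdot z^\mu})$. Thus~\eqref{eqn:Cmu} becomes
\[
C_\mu \cong \Phi_\mu^{U_{-\beta}}(\cF) \otimes \Phi^N_{\mu-\xi}(\cI_*(\eta^*)) \, [2\la \xi-\mu,2\rho \ra].
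\]
The first factor has no odd cohomology by assumption, and the second has none by Lemma~\ref{lem:rank-one}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:parity}}

Choose a reduced expression $w_\circ=s_1 \cdots s_d$ such that $s_1 \cdots s_m$ is the longest element of the Weyl group of $M$. Let $\alpha_k$ be the simple root corresponding to $s_k$, and set $\beta_k=s_1 \cdots s_{k-1}(\alpha_k)$. Then $\beta_1,\dots,\beta_m$ are the roots of $U_M$, and $\beta_{m+1},\dots,\beta_d$ are those of $U_P$. The conjugate $U^{(k)}$ of $U$ by $s_1 \cdots s_k$ has roots
\[
-\beta_1,\dots,-\beta_k,\beta_{k+1},\dots,\beta_d .
\]
The root $\beta_k$ is simple for $U^{(k-1)}$, and $-\beta_k$ is simple for $U^{(k)}$.

For $0 \leq j \leq k \leq d$, let $N_{j,k}$ be the intersection of $U^{(k)}$ with the opposite of $U^{(j)}$. Its roots are $-\beta_{j+1},\dots,-\beta_k$. We set $N_k=N_{0,k}$, so that $N_m=U_M^-$ and $N_d=U^-$. For $1 \leq j \leq k$ we have $N_{j-1,k}=N_{j,k} \rtimes U_{-\beta_j}$, because $-\beta_j$ is simple for the opposite of $U^{(j-1)}$.

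Set $\sJ^{(j)}=\sJ_{-\beta_j} \circ \cdots \circ \sJ_{-\beta_1}$. Applying Lemma~\ref{lem:J}\eqref{it:J-Phi} $j$ times, we obtain that for any $\cF \in \Shv(\Gr)$,
\begin{equation}
\label{eqn:Fubini}
\Phi_\mu^{N_{j,k}}(\sJ^{(j)} \cF) \cong \Phi_\mu^{N_k}(\cF) \quad \text{up to an even shift.}
\end{equation}

Let $\cG=\cG_{M,\lambda}$. For $1 \leq k \leq m$ we have $U_P N_k=(U_P N_{k-1}) \rtimes U_{-\beta_k}$, and $U_PN_m=U^{(m)}$. By Lemma~\ref{lem:G}\eqref{it:G-equiv} and Lemma~\ref{lem:J}\eqref{it:J-equiv}, $\sJ^{(m)}\cG$ is therefore $\Loop U^{(m)}$-equivariant. Since $U^{(k)}=(U^{(k)} \cap U^{(k-1)}) \rtimes U_{-\beta_k}$, it follows in the same way that $\sJ^{(k)}\cG$ is $\Loop U^{(k)}$-equivariant for all $k \geq m$.

We prove by descending induction that $\cG$ is $N_k$-even for $m \leq k \leq d$. The case $k=d$ is part of Lemma~\ref{lem:G}\eqref{it:G-equiv}. Assume that $\cG$ is $N_k$-even for some $k>m$, and set $\cF=\sJ^{(k-1)}\cG$. This complex is $\Loop U^{(k-1)}$-equivariant. By~\eqref{eqn:Fubini} for the group $N_{k-1,k}=U_{-\beta_k}$, it is $U_{-\beta_k}$-even. By~\eqref{eqn:Fubini} for the trivial group $N_{k-1,k-1}$ and Lemma~\ref{lem:G}\eqref{it:G-supp}, we have $\Phi_\mu(\cF)=0$ unless $\mu \preceq \lambda$. So Proposition~\ref{prop:step} applies, with $\beta=\beta_k$.

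Fix $\nu \in \bY$. As $k>m$, we have $\la \eta_M,\beta_k \ra>0$. Hence, for a large multiple $\eta$ of $\eta_M$, the complex $\Phi_{\nu+\eta}(\cF \star \cI_*(\eta))$ has no odd cohomology. By~\eqref{eqn:J-conv} and~\eqref{eqn:Fubini}, this complex is an even shift of $\Phi^{N_{k-1}}_{\nu+\eta}(\cG \star \cI_*(\eta))$. By Lemma~\ref{lem:G}\eqref{it:G-Hecke}, $\Phi_\nu^{N_{k-1}}(\cG)$ has no odd cohomology either. Thus $\cG$ is $N_{k-1}$-even, which completes the induction. The case $k=m$ is the theorem. \qed

\section{The stable range}
\label{sec:stable}

\subsection{Stabilization}

Let $(\lambda,\theta)$ be stable, and let $\mu \in \theta$. We claim that
\begin{equation}
\label{eqn:multiplicities}
\dim \sV(\lambda)_\xi = \dim \bigl( \sV_M(\lambda) \otimes \Sym(\fg/\fp) \bigr)_\xi \quad \text{for all $\xi \succeq \mu$.}
\end{equation}
Both sides may be computed in characteristic $0$. There the right-hand side is a weight multiplicity of the parabolic Verma module of highest weight $\lambda$. The kernel of its surjection onto $\sV(\lambda)$ is generated by highest weight vectors of weights $\lambda-(\la \lambda,\alpha \ra+1)\alpha^\vee$, with $\alpha$ simple and not in $\fR_M$. By condition (a), this kernel has no weight $\succeq \mu$.

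Let $\Av_!$ be the functor of $!$-averaging with respect to $\Loop U$. It commutes with the twists $\la \xi \ra$. We need the following results of~\cite{adr}, in which we forget the $T$-equivariance using~\cite[Lemma~6.5]{adr}.
\begin{enumerate}
\item[(A1)]
The functor $\Av_!$ is fully faithful on complexes equivariant for the pro-unipotent radical $\mathrm{I}_{\mathrm{u}}$ of the Iwahori subgroup attached to $B$. Indeed, there it is the inverse of Raskin's equivalence~\cite[\S 2.7]{adr}.
\item[(A2)]
The simple semiinfinite perverse sheaves are the standard objects $\Dsi_\xi$, for $\xi \in \bY$, and $\Dsi_\xi$ is supported on the union of the orbits $\rS_{\xi'}$ with $\xi' \preceq \xi$. The object $\Av_!\cI_*(\lambda)$ is perverse of finite length, its socle is $\Dsi_\lambda$, and it contains $\Dsi_\xi$ with multiplicity $\dim \sV(\lambda)_\xi$. See~\cite[Lemma~6.16, Remark~6.17, Proposition~6.20 and Corollary~6.22]{adr}.
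\end{enumerate}

\begin{prop}
\label{prop:stabilization}
If $(\lambda,\theta)$ is stable, then the natural morphism $\sC_\theta \cI_*(\lambda) \to \sC_\theta \cG_{M,\lambda}$ is an isomorphism.
\end{prop}

\begin{proof}
Write $\eta=\eta_M$ and $t=t_{\lambda,\eta}$. The pair $(\lambda+\eta,\theta+\eta)$ is again stable, so it suffices to show that $\sC_\theta(t)$ is an isomorphism. Its source and target are constructible with respect to the $\Loop^+M$-orbits. We must therefore show that $\Phi_\mu(t)$ is an isomorphism for every $M$-dominant $\mu \in \theta$. The source and target of $\Phi_\mu(t)$ vanish unless $\mu \preceq \lambda$, so by condition (b) we may assume that $\mu$ is dominant.

For dominant $\xi$, the $\mathrm{I}_{\mathrm{u}}$-orbit of $z^\xi$ is a single $\Loop^+U$-orbit. On $\Loop^+U$-equivariant complexes, $\Phi_\xi$ is thus corepresented by an $\mathrm{I}_{\mathrm{u}}$-equivariant complex, namely a shift of the $!$-extension of the dualizing complex of this orbit. By (A1) and adjunction, the unit $\cS \to \Av_!\cS$ induces an isomorphism on $\Phi_\xi$ for any spherical $\cS$. Applying this at $\xi$ and at $\xi+\eta$, we can identify $\Phi_\xi(t)$ with $\Phi_\xi(\Av_!(t))$ for all dominant $\xi$.

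Since $t \circ e_\lambda=e_{\lambda+\eta}$ up to twist, $\Phi_\lambda(t)$ is nonzero. By (A2), the quotient of $\Av_!\cI_*(\lambda)$ by its socle is killed by $\Phi_\lambda$. Hence $\Av_!(t)$ does not vanish on the socle, so it is an injective morphism of semiinfinite perverse sheaves. The multiplicity of $\Dsi_\xi$ in its cokernel is
\[
\dim \sV(\lambda+\eta)_{\xi+\eta}-\dim \sV(\lambda)_\xi ,
\]
which is zero for $\xi \succeq \mu$ by~\eqref{eqn:multiplicities}. The cokernel is therefore killed by $\Phi_\mu$, and $\Phi_\mu(t)$ is an isomorphism.
\end{proof}

\subsection{Integral coefficients}
\label{ss:integral}

By~\cite[Proposition~8.1]{mv} we have $\cI_*(\lambda,\bk) \cong \bk \otimes^L_\bO \cI_*(\lambda,\bO)$, and $\cI_*(\lambda,\bO)$ is Verdier dual to $\cI_!(\lambda,\bO)$.

\begin{cor}
\label{cor:free}
Let $(\lambda,\theta)$ be stable, and let $\mu \in \theta$. Then $\coH^\bullet \Phi_\mu^{U_M^-}(\cI_*(\lambda,\bO))$ is a free $\bO$-module of finite rank, concentrated in even degrees. Its formation commutes with extension of scalars to any $\bk$.
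\end{cor}

\begin{proof}
The complex $\Phi_\mu^{U_M^-}(\cI_*(\lambda,\bO))$ is perfect, and its formation commutes with derived extension of scalars. The orbit $\Loop U_M^- \cdot z^\mu$ lies in $\Gr_M^\theta$. By Theorem~\ref{thm:parity} and Proposition~\ref{prop:stabilization}, the reduction of our complex modulo any maximal ideal of $\bO$ has no odd cohomology. Torsion in its cohomology would contribute to two consecutive degrees of one of these reductions. So the cohomology is free, and the other claims follow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:MV}\eqref{it:MV-free}]
The hypothesis says that $(\lambda,\mu)$ is stable for $M=T$. By Corollary~\ref{cor:free}, the costalk of $\cI_*(\lambda,\bO)$ at $z^\mu$ has free cohomology. The stalk of $\cI_!(\lambda,\bO)$ is the dual complex.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\eqref{it:main-rank}]
Both sides vanish unless $\nu \preceq 0$. In that case, choose $\lambda$ such that $(\lambda,\lambda+\nu)$ is stable for $M=T$. By~\eqref{eqn:G-Ga} and Proposition~\ref{prop:stabilization} we have
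\begin{equation}
\label{eqn:Ga-finite}
\Phi_\nu(\Gaits) \cong \Phi_{\lambda+\nu}(\cI_*(\lambda)).
\end{equation}
By Corollary~\ref{cor:free}, the graded dimension of the cohomology of the right-hand side does not depend on $\bk$. In characteristic $0$ it equals $\cP(-\nu,q^2)$, by~\cite[Proposition~2.5.2]{gaitsgory} or~\cite[Theorem~8.2]{adr}.
\end{proof}

\section{Description in terms of the dual group}
\label{sec:dual}

In this section we work in the analytic setting, and $\bk$ is either $\Z$ or a field. We fix a stable pair $(\lambda,\theta)$ and a coweight $\mu \in \theta$. Following the approach of~\cite{gr}, we compare a topological and an algebraic module by embedding them in the same free module.

Let $\bX=X^*(T)$, so that $\ft=\bk \otimes \bX$. Set $R=\coH^\bullet_T(\pt;\bk)=\Sym(\ft)$, with $\ft$ in degree $2$. Let $f_P \in R$ be the product of the roots of $U_P$, and $f_M \in R$ the product of the roots of $U_M$. We write $U^\vee$, $U_M^\vee$ and $U_P^\vee$ for the counterparts of $U$, $U_M$ and $U_P$ in $G^\vee$, and $\fu$ for the Lie algebra of $U^\vee$.

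\subsection{The topological side}

For an admissible $N \subset U^-$, set
\[
A^N_\mu=\coH_T^{\bullet+\la \mu,2\rho \ra} \bigl( \Loop N \cdot z^\mu, \cI_*(\lambda)|_{\Loop N \cdot z^\mu} \bigr),
\]
and write $A_\mu$ for $A_\mu^{U_M^-}$. By (S1) we have $A_\mu^{U^-}=\sV(\lambda)_\mu \otimes R$. By Corollary~\ref{cor:free}, the spectral sequence computing $A_\mu$ from nonequivariant cohomology degenerates. Hence $A_\mu$ is free of finite rank over $R$, and its formation commutes with extension of scalars and with restriction to subtori of $T$.

The closed embeddings $\{z^\mu\} \subset \Loop U_M^- \cdot z^\mu \subset \Loop U^- \cdot z^\mu$ induce maps
\[
A_\mu^{\{1\}} \to A_\mu \xrightarrow{\kappa} \sV(\lambda)_\mu \otimes R .
\]

\begin{lem}
\label{lem:loc-top}
The first map becomes an isomorphism after inverting $f_M$, and $\kappa$ becomes an isomorphism after inverting $f_P$.
\end{lem}

\begin{proof}
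Order the positive roots by height. The assignment $(g_\alpha) \mapsto z^\mu \prod_\alpha u_{-\alpha}(g_\alpha)$ identifies $\Loop U^- \cdot z^\mu$ with a product of copies of $z^{-1}\C[z^{-1}]$. The orbit $\Loop U_M^- \cdot z^\mu$ is defined by the vanishing of the $g_\alpha$ with $\alpha \notin \fR_M$. The part of its complement lying in $\overline{\Gr^\lambda}$ is covered by finitely many $T$-stable open sets, on each of which a coefficient of such a $g_\alpha$ is invertible. On that open set the class $\alpha$ vanishes in equivariant cohomology. By the Mayer--Vietoris sequence, a power of $f_P$ kills the equivariant cohomology of the complement with coefficients in our complex. This proves the second claim. The first is proved in the same way, using the $g_\alpha$ with $\alpha \in \fR_M$.
\end{proof}

\subsection{The algebraic side}

Let $\fv$ be the quotient of $\fg/\fu$ by the negative root spaces of $M^\vee$, placed in degree $2$. Since $U_P^\vee$ acts trivially on $\fp/\fu$, this is a module for $T^\vee U_P^\vee$, and its submodule $\ft$ is trivial. As a $T^\vee$-module we have $\fv=\ft \oplus \fg/\fp$. Set
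\[
D_\mu=\bigl( \sV(\lambda) \otimes \Sym(\fv) \bigr)^{U_P^\vee}_\mu, \qquad E=\sV_M(\lambda) \otimes \Sym(\fg/\fp).
\]
The projections $\fg/\fu \to \fv \to \ft$ induce maps of graded $R$-modules
\[
\bigl( \sV(\lambda) \otimes \Sym(\fg/\fu) \bigr)^{U^\vee}_\mu \xrightarrow{\sigma} D_\mu \xrightarrow{\kappa'} \sV(\lambda)_\mu \otimes R .
\]
Recall that $\sV_M(\lambda)$ is the direct summand of the $M^\vee$-module $\sV(\lambda)$ whose weights lie in $\lambda+\Z\fR_M^\vee$, see~\cite[\S II.5.21]{jantzen}. The projection onto this summand induces a map
\[
\epsilon : D_\mu \to \bigl( \sV_M(\lambda) \otimes \Sym(\fv) \bigr)_\mu = E_\mu \otimes R .
\]

\begin{lem}
\phantomsection
\label{lem:alg}
\begin{enumerate}
\item
\label{it:alg-eps}
The map $\epsilon$ is an isomorphism. In particular $D_\mu$ is free over $R$, and its formation commutes with extension of scalars.
\item
\label{it:alg-loc}
The map $\sigma$ becomes an isomorphism after inverting $f_M$, and $\kappa'$ becomes an isomorphism after inverting $f_P$.
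\end{enumerate}
\end{lem}

\begin{proof}
\eqref{it:alg-eps}
Frobenius reciprocity gives a morphism of $P^\vee$-modules $\sV(\lambda) \to \Ind_{M^\vee}^{P^\vee} \sV_M(\lambda)$. Over a field it is injective, since the highest weight line is the only $B^\vee$-stable line in $\sV(\lambda)$. The target has the same character as $E$. By~\eqref{eqn:multiplicities} the morphism is therefore bijective in all weights $\succeq \mu$, over every field and hence over $\Z$. All weights of $\Sym(\fv)$ are $\preceq 0$, so we may replace $\sV(\lambda)$ by the induced module in the definition of $D_\mu$. Then $D_\mu$ is the weight-$\mu$ part of the module of $U_P^\vee$-equivariant maps $U_P^\vee \to \sV_M(\lambda) \otimes \Sym(\fv)$, where $U_P^\vee$ acts on the target through the second factor. In these terms $\epsilon$ is evaluation at $1$, which is bijective.

\eqref{it:alg-loc}
Consider the coadjoint action map $U_P^\vee \times (\ft)^* \to \fv^*$. Use root coordinates $x_\alpha$ on $U_P^\vee$, and view the root vectors $y_\alpha \in \fv$ of weight $-\alpha^\vee$ as coordinates on $\fv^*$ over $(\ft)^*$. The pullback of $y_\alpha$ is the sum of $\pm\alpha \cdot x_\alpha$ and a polynomial in the coordinates attached to coroots of smaller height, with coefficients in $R$. So the action map is an isomorphism over the locus where $f_P$ is invertible. On this locus, an equivariant map $\fv^* \to \sV(\lambda)$ is the same as a map $(\ft)^* \to \sV(\lambda)$. This is the claim about $\kappa'$.

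In the same way, $U_M^\vee \times (\ft)^* \to (\fp/\fu)^*$ is an isomorphism where $f_M$ is invertible. Now $\fv^*$ is the preimage of $(\ft)^*$ under $(\fg/\fu)^* \to (\fp/\fu)^*$. Hence on this locus we have $U^\vee \times^{U_P^\vee} \fv^* \simto (\fg/\fu)^*$, which gives the claim about $\sigma$.
\end{proof}

\subsection{Comparison}

We will use the following theorem of Ginzburg--Riche~\cite[\S 2.3]{gr}, which is the version of~\cite[Theorem~2.2.4]{gr} without loop rotation: \emph{for $\bk=\C$, the two composite maps
\begin{equation}
\label{eqn:GR}
A_\mu^{\{1\}} \to \sV(\lambda)_\mu \otimes R \leftarrow \bigl( \sV(\lambda) \otimes \Sym(\fg/\fu) \bigr)^{U^\vee}_\mu
\end{equation}
are injective and have the same image.}

\begin{prop}
\label{prop:comparison}
For $\bk=\Z$, the maps $\kappa$ and $\kappa'$ are injective and have the same image.
\end{prop}

\begin{proof}
The modules $A_\mu$ and $D_\mu$ are free over $R$. By Lemmas~\ref{lem:loc-top} and~\ref{lem:alg}, both maps are therefore injective for any coefficients such that $f_P \neq 0$, and in particular over $\Z$.

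Over $\C$, the two images agree after inverting $f_P$, since both become the whole module. They agree after inverting $f_M$, by the same lemmas and the theorem just quoted. Since $f_P$ and $f_M$ are coprime, any free $R$-module $F$ satisfies $F=F[f_P^{-1}] \cap F[f_M^{-1}]$. Hence the images agree over $\C$.

Assume now that $G$ has connected center. Then every root belongs to a basis of $\bX$, so $f_P$ is nonzero modulo every prime. Thus $\kappa$ and $\kappa'$ remain injective modulo every prime, and their cokernels over $\Z$ are torsion-free. Each image is then the intersection of its complexification with $\sV(\lambda)_\mu \otimes R$, so the images agree.

In general, embed $G$ in a reductive group $\widetilde{G}$ with connected center and the same derived subgroup. Then $\Gr$ is topologically a union of components of $\Gr_{\widetilde{G}}$, and $G^\vee$ is the quotient of $\widetilde{G}^\vee$ by a central torus. The maps $\kappa$ and $\kappa'$ for $G$ are obtained from those for $\widetilde{G}$ by the base change $\widetilde{R} \to R$. (For $\kappa'$, this follows from Lemma~\ref{lem:alg}\eqref{it:alg-eps}.) So their images agree as well.
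\end{proof}

Over $\Z$ we thus have canonical isomorphisms of graded $R$-modules
\begin{equation}
\label{eqn:phi}
A_\mu \xrightarrow{\ \phi\ } D_\mu \xrightarrow{\ \epsilon\ } E_\mu \otimes R, \qquad \text{where } \kappa' \circ \phi=\kappa .
\end{equation}

\subsection{Proofs of the main statements}

\begin{proof}[Proof of Theorem~\ref{thm:Levi}]
Take $\bk=\Z$. Reduce~\eqref{eqn:phi} modulo the augmentation ideal of $R$, and sum over $\mu \in \theta$. By~\eqref{eqn:weight-M} we obtain an isomorphism of graded $T^\vee$-modules
\begin{equation}
\label{eqn:final}
\Sat_M \bigl( \pH^\bullet(\sC_\theta \cI_*(\lambda)) \bigr) \simto E_\theta .
\end{equation}
Both sides are free over $\Z$. Hence these perverse cohomology sheaves commute with extension of scalars, and the case of a field follows from that of $\Z$. It remains to prove that~\eqref{eqn:final} is $M^\vee$-equivariant. By freeness this can be checked over $\C$, so from now on $\bk=\C$.

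Let $Z$ be the connected center of $M$. The ring $R_Z=\coH^\bullet_Z(\pt;\C)$ is the quotient of $R$ by the ideal generated by $\fR_M$, and $f_P$ is nonzero in it. Apply $R_Z \otimes_R (-)$ to $\kappa$ and $\kappa'$, and sum over $\mu \in \theta$. We obtain maps
\begin{equation}
\label{eqn:Z-maps}
A_Z \to \sV(\lambda)_\theta \otimes R_Z \leftarrow D_Z,
\end{equation}
which are injective by Lemmas~\ref{lem:loc-top} and~\ref{lem:alg}, and are intertwined by $\phi$. We will define actions of $M^\vee$ on $A_Z$ and $D_Z$ for which these two maps are equivariant, as are the surjections from $A_Z$ and $D_Z$ onto the two sides of~\eqref{eqn:final}. Injectivity then forces $\phi : A_Z \to D_Z$ to be equivariant, and hence~\eqref{eqn:final} is equivariant.

On the algebraic side, $R_Z \otimes_R \Sym(\fv)$ is the symmetric algebra of the $P^\vee$-module $\fg/[\fp,\fp]$. The proof of Lemma~\ref{lem:alg}\eqref{it:alg-eps} applies to this module as well, and shows that
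\[
D_Z = \bigl( \sV(\lambda) \otimes \Sym(\fg/[\fp,\fp]) \bigr)^{U_P^\vee}_\theta .
\]
This is an $M^\vee$-module. Its maps to $\sV(\lambda)_\theta \otimes R_Z$ and to $E_\theta$ are equivariant, because the decomposition $\fg/[\fp,\fp]=\fp/[\fp,\fp] \oplus \fg/\fp$ is $M^\vee$-stable.

On the topological side, $\kappa$ is obtained by applying the equivariant weight functors of $M$ to the natural morphism $\sC_\theta\cI_*(\lambda) \to \CT_\theta\cI_*(\lambda)$. The torus $Z$ is central in $\Loop^+M$ and acts trivially on $\Gr_M$. Let $b : Z \backslash \Gr_M \to \Gr_M$ be the projection. We have morphisms
\[
\sC_\theta\cI_*(\lambda) \leftarrow b_* \sC_\theta\cI_*(\lambda) \to b_* \CT_\theta\cI_*(\lambda)
\]
of bounded below complexes with $\Loop^+M$-equivariant perverse cohomology, where the first morphism forgets the $Z$-equivariance. Apply $\Sat_M \circ \pH^\bullet$. By (S1) for $M$, the middle term becomes $A_Z$. By (S2), the right-hand term becomes $\sV(\lambda)_\theta \otimes R_Z$ with its natural action. The two morphisms become the surjection onto the left-hand side of~\eqref{eqn:final} and the first map in~\eqref{eqn:Z-maps}. This provides the required action on $A_Z$.
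\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\eqref{it:main-can}]
We may assume that $\nu \preceq 0$. The isomorphism is obtained by combining~\eqref{eqn:Ga-finite} with Theorem~\ref{thm:Levi} for $M=T$. We check that it does not depend on the choice of $\lambda$. Let $v_\eta \in \sV(\eta)$ be the highest weight vector determined by $e_\eta$. On weight functors, $t_{\lambda,\eta}$ induces the map $v \mapsto c_{\eta,\lambda}(v_\eta \otimes v)$, as in the computation of the stalks of $\Gaits$ in~\cite[Proposition~2.5.4]{gaitsgory}. This map is $U^\vee$-equivariant and sends $v_\lambda$ to $v_{\lambda+\eta}$. Over $\Z$ it is therefore compatible with $\kappa$, $\kappa'$ and $\epsilon$, and hence with~\eqref{eqn:phi}.
\end{proof}

\section{Torsion outside the stable range}
\label{sec:example}

\subsection{Statement}

Let $G=\mathrm{SO}_5(\C)$, so that $G^\vee=\mathrm{Sp}_4$. We write elements of $\bY$ in the basis of fundamental weights of $G^\vee$, ordered so that the short and long simple roots of $G^\vee$ are $\gamma=(2,-1)$ and $\delta=(-2,2)$ respectively. For an integer $n \geq 1$, set
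\[
\lambda=(n-1,2n), \qquad \mu=(n-1,n)=\lambda-n\gamma-n\delta .
\]
Theorem~\ref{thm:MV}\eqref{it:MV-sharp} follows from the next statement.

\begin{prop}
\label{prop:example}
If $n$ is odd, the cohomology of the stalk of $\cI_!(\lambda,\Z)$ at $z^\mu$ has $2$-torsion.
\end{prop}

\subsection{Proof of Proposition~\ref{prop:example}}

Let $M^\vee \cong \mathrm{GL}_2$ be the Levi subgroup with roots $\pm\gamma$, and let $\theta$ be the coset of $\mu$. The pair $(\lambda,\theta)$ is stable, since the second coordinate of $\lambda$ is $2n$. The weights of $\fg/\fp$ are $-\delta$, $-\delta-\gamma$ and $-\delta-2\gamma$; let $y_0,y_1,y_2$ be corresponding Chevalley basis vectors.

Let $\bk$ be a field, and set $S=\Sym^n(\fg/\fp)$. By Theorem~\ref{thm:Levi}, $\sC_\theta\cI_*(\lambda)[2n]$ is the perverse sheaf corresponding to $\sV_M(\lambda) \otimes S$. By adjunction, the cohomology in degree $\la \mu,2\rho_M \ra$ of its costalk at $z^\mu$ is the space of morphisms to it from $\cI_!^M(\mu)$. The latter sheaf corresponds to a Weyl module, so that
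\[
\coH^{2n}\Phi_\mu(\cI_*(\lambda)) \cong \bigl( \sV_M(\lambda) \otimes S \bigr)^{U_M^\vee}_\mu .
\]

Let $x$ be the Chevalley basis vector of weight $\gamma$, with divided powers $x^{(i)}$. The dual of $\sV_M(\lambda)$ is a Weyl module of dimension $n$. As a module over the distribution algebra of $U_M^\vee$, it is generated by a vector $v$ of weight $-\lambda$, with relations $x^{(i)}v=0$ for $i \geq n$. The highest weight of $S$ is $-n\delta$. The space above is therefore the kernel of
\[
x^{(n)} : S_{-n\delta-n\gamma} \to S_{-n\delta}=\bk \cdot y_0^n .
\]

In characteristic $0$ this map is nonzero, because $y_0^n$ generates a simple submodule of dimension $2n+1$. In characteristic $2$ we have $x^{(n)}=x \cdot x^{(n-1)}$, since $n$ is odd. The space $S_{-n\delta-\gamma}$ is spanned by $y_0^{n-1}y_1$, and it is killed by $x$ because $x \cdot y_0=0$ and $x \cdot y_1=\pm 2y_0$. So the map is zero in characteristic $2$.

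Thus $\coH^{2n}\Phi_\mu(\cI_*(\lambda))$ has larger dimension over $\F_2$ than over $\Q$. The costalk of $\cI_*(\lambda,\Z)$ at $z^\mu$ therefore has $2$-torsion, and by duality so does the stalk of $\cI_!(\lambda,\Z)$. \qed

\begin{rmk}
For $n=1$ we may take $\eta_M=\lambda$, so that $\cG_{M,\lambda} \cong \cG_{M,0}\la \lambda \ra$. By Proposition~\ref{prop:stabilization}, the costalks at points of the parabolic Gaitsgory sheaf $\cG_{M,0}$ then depend on the characteristic. This is why the parabolic analogue of Theorem~\ref{thm:main} has to be stated in terms of perverse cohomology on $\Gr_M$, as in Theorem~\ref{thm:Levi}.
\end{rmk}

\end{document}
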